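\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\vn}{\mathrm{VN}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\cbm}{\mathrm{cbm}}
\newcommand{\ahg}{A_{\hh}(G)}
\newcommand{\ev}{\vn_{\eh}(G)}

\begin{document}

\title[Synthesis in the bivariate Fourier algebra]
{A short approach to spectral synthesis in the bivariate Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the main results of Alaghmandan, Todorov and Turowska on the
Haagerup tensor product $A(G)\otimes_{\hh}A(G)$, under weaker hypotheses.
Let $E$ be a closed subset of a locally compact group $G$, and let
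$E^{\sharp}=\{(s,t): st\in E\}$. Local spectral synthesis for $E$ is shown to be equivalent to
local spectral synthesis for $E^{\sharp}$. Spectral synthesis always passes from $E^{\sharp}$ to $E$,
and it passes from $E$ to $E^{\sharp}$ when $G$ is weakly amenable, in particular when $G$ is a Moore group.
The lemma behind these results also gives a direct proof, for every $G$, that the normal
completely bounded $\vn(G)'$-bimodule maps supported by the antidiagonal are exactly
those preserving $L^{\infty}(G)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s_intro}

Since the work of N. Varopoulos \cite{var}, questions about the Fourier algebra $A(G)$ of a
locally compact group $G$ have often been studied by passing to functions of two variables.
Spectral synthesis was transferred in this way to tensor algebras and to operator synthesis
in \cite{st} and \cite{lt}. Another natural target is the bivariate Fourier algebra
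$\ahg=A(G)\otimes_{\hh}A(G)$, whose dual consists of the weak* continuous completely bounded
$\vn(G)'$-bimodule maps on $\cl B(L^2(G))$. For compact $G$, M. Rostami and N. Spronk
\cite[Proposition 3.1]{rs} showed that a closed set $E\subseteq G$ satisfies spectral synthesis in
$A(G)$ exactly when
$$E^{\sharp}=\{(s,t)\in G\times G: st\in E\}$$
does so in $\ahg$.

M. Alaghmandan, I. G. Todorov and L. Turowska \cite{att} took up the non-compact case and obtained two
main results. The first is a transference theorem \cite[Theorems 4.6 and 4.11]{att}: synthesis for
$E^{\sharp}$ implies local synthesis for $E$ and, if $G$ is a Moore group, synthesis for $E$ implies
synthesis for $E^{\sharp}$. Its proof involves a multiplier theorem of M. Daws \cite{daws},
Grothendieck's inequality and an expansion along the irreducible representations of $G$.
The second \cite[Theorem 6.10]{att} states that, for second countable weakly amenable $G$, a bimodule
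map is supported by the antidiagonal $\{e\}^{\sharp}$ if and only if it is induced by a measure on $G$
or, equivalently, preserves $L^{\infty}(G)$. Its proof rests on the theory of masa-bimodules.
The same authors later removed the assumption of weak amenability \cite{att2}, by specialising a
theorem about locally compact quantum groups, which they proved using normal Haagerup tensor
products and fundamental unitaries.

The purpose of this note is to derive both results from one observation: if $M_f$ is the operator of
multiplication by $f\in C_c(G)$, then the function
$$(s,t)\mapsto(\lambda_sM_f\lambda_t\xi,\eta),\qquad \xi,\eta\in L^2(G),$$
belongs to $\ahg$. The antidiagonal theorem follows by locating the support of this function, and the
transference theorem by a change of variable in an integral. None of the tools listed in the previous
paragraph is needed. Besides the basic properties of $A(G)$ and of the Haagerup tensor product,
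we use only Wendel's description of the multipliers of $L^1(G)$.

The note is arranged as follows. Section \ref{s_prel} contains the background, and Section \ref{s_coef}
the observation above. In Section \ref{s_ss} we prove the transference theorem (Theorem \ref{th_trans}).
We obtain it in a stronger form, which to our knowledge is new: for every $G$, local synthesis transfers
in both directions and synthesis passes from $E^{\sharp}$ to $E$, while the Moore condition is relaxed
to weak amenability. In Section \ref{s_bim} we prove the antidiagonal theorem for an arbitrary locally
compact group (Theorem \ref{th_anti}). There the contribution is the proof, and not the statement;
we do not treat the quantum groups or the non-normal maps covered by \cite{att2}.

Several ingredients have earlier sources. Averaging along the action $(s,t)\mapsto(sr,r^{-1}t)$ is the
method of Varopoulos, as developed in \cite{st,lt,fss,att}. The substitution in Lemma \ref{l_aver}
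is applied in \cite[Lemma 4.8]{att} to coefficients of irreducible representations; our simplification
comes from applying it to compactly supported elements of $A(G)$ instead. The functionals in the proof of
Lemma \ref{l_coef} go back to \cite{ek}, and were used with compact operators in \cite[Lemma 6.2]{att}.
Finally, deducing from a support condition that an operator commutes with multiplication projections
is an idea from the classical proof of synthesis for subgroups \cite{tt}.

\section{Preliminaries}\label{s_prel}

Throughout, $G$ is a locally compact group with identity $e$ and a fixed left Haar measure; no
countability assumption is made. We write $\lambda$ and $\rho$ for the left and right regular
representations on $H=L^2(G)$, and $\vn(G)$ for the von Neumann algebra generated by $\lambda(G)$.
The operators $M_f$ of multiplication by $f\in L^{\infty}(G)$ form a maximal abelian selfadjoint algebra $\cl D$.
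For $\xi,\eta\in H$, let $\xi\otimes\eta^*$ be the operator $\zeta\mapsto(\zeta,\eta)\xi$, and let
$\omega_{\xi,\eta}(s)=(\lambda_s\xi,\eta)$, $s\in G$.

We recall some facts from \cite{eymard} and \cite{er_book}. The Fourier algebra $A(G)$ is the predual of $\vn(G)$.
Each $\psi\in A(G)$ has the form $\omega_{\xi,\eta}$ with $\|\xi\|\|\eta\|=\|\psi\|_A$.
The subspace $A_c(G)=A(G)\cap C_c(G)$ is dense, and contains non-zero non-negative functions supported in any given
neighbourhood of $e$. Left and right translations are complete isometries of $A(G)$, and the translates of
an element depend norm continuously on the translation parameter. We denote by $\|\phi\|_{\cbm}$ the completely bounded norm
of multiplication by $\phi$ on $A(G)$; if $\phi\in A(G)$ then $\|\phi\|_{\cbm}\leq\|\phi\|_A$.
The group $G$ is \emph{weakly amenable} if $A(G)$ has an approximate identity that lies in $A_c(G)$ and is
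bounded in $\|\cdot\|_{\cbm}$ \cite[Proposition 1.1]{coh}. Amenable groups have this property by Leptin's theorem.
In particular so do Moore groups, that is, groups whose irreducible unitary representations are all finite dimensional
\cite[p.~1486]{palmer}.

The dual of $\ahg=A(G)\otimes_{\hh}A(G)$ is the extended Haagerup tensor product
$\ev=\vn(G)\otimes_{\eh}\vn(G)$ \cite{bs,er}. Its elements are the weak* convergent sums
$u=\sum_i x_i\otimes y_i$, where $x_i,y_i\in\vn(G)$ and the sums $\sum_i x_ix_i^*$ and $\sum_i y_i^*y_i$ are bounded.
Setting
$$\Phi_u(T)=\sum_i x_iTy_i,\qquad T\in\cl B(H),$$
one obtains an isometry $u\mapsto\Phi_u$ onto the space of weak* continuous completely bounded
$\vn(G)'$-bimodule maps on $\cl B(H)$ \cite{bs}. For $\xi,\eta,\zeta,\theta\in H$ we have
\begin{equation}\label{eq_rank}
(\Phi_u(\zeta\otimes\theta^*)\xi,\eta)=\sum_i(x_i\zeta,\eta)(y_i\xi,\theta)
=\langle u,\omega_{\zeta,\eta}\otimes\omega_{\xi,\theta}\rangle.
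\end{equation}

An element $w\in\ahg$ is identified with the function
$w(s,t)=\langle\lambda_s\otimes\lambda_t,w\rangle$, which lies in $C_0(G\times G)$ and satisfies
$\|w\|_{\infty}\leq\|w\|_{\hh}$. This identification is faithful: if the function vanishes then, by separate weak*
continuity, $w$ is annihilated by every elementary tensor, and hence by every $u\in\ev$.
Under pointwise operations, $\ahg$ is a Banach algebra \cite[Section 9.2]{daws} with spectrum $G\times G$
\cite[Theorem 2]{tomiyama}, and it is regular because $A(G)$ is.

Tensor products of completely bounded maps are bounded on the Haagerup tensor product, with norm at most
the product of the completely bounded norms. We apply this to multiplications, to evaluation at $e$ and to
translations. It shows that, for $w\in\ahg$, the functions below belong to the indicated spaces, and
\begin{align}
\|(\phi\otimes\psi)w\|_{\hh}&\leq\|\phi\|_{\cbm}\|\psi\|_{\cbm}\|w\|_{\hh},
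\qquad \phi,\psi\in A(G)\cup\{1\},\label{eq_mult}\\
\|w(e,\cdot)\|_A&\leq\|w\|_{\hh},\label{eq_slice}\\
\|w_r\|_{\hh}&=\|w\|_{\hh},\qquad\mbox{where } w_r(s,t)=w(sr,r^{-1}t),\ r\in G.\label{eq_transl}
\end{align}
The map $r\mapsto w_r$ is norm continuous if $w$ is an elementary tensor and so, by (\ref{eq_transl}), for every $w$.

Let $F$ be a closed subset of $G$ (resp. $G\times G$). We write $I(F)$ for the ideal of functions in $A(G)$
(resp. $\ahg$) that vanish on $F$, and $I^c(F)$ for the set of its compactly supported elements. The closure of
the set of functions whose support is compact and disjoint from $F$ is denoted by $J(F)$.
The set $F$ satisfies \emph{spectral synthesis} if $I(F)\subseteq J(F)$, and \emph{local spectral synthesis} if
$I^c(F)\subseteq J(F)$. The \emph{support} of $u\in\ev$ is the smallest closed set $F\subseteq G\times G$ such that
$u$ annihilates $J(F)$; see \cite[Chapter 5]{kaniuth}.

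\section{Coefficient functions in $\ahg$}\label{s_coef}

The following lemma is the basis of both theorems.

\begin{lemma}\label{l_coef}
Let $f\in C_c(G)$ and $\xi,\eta\in H$. The function
$$v_{f,\xi,\eta}(s,t)=(\lambda_sM_f\lambda_t\xi,\eta),\qquad s,t\in G,$$
belongs to $\ahg$, has norm at most $\|f\|_{\infty}\|\xi\|\|\eta\|$, and satisfies
$$\langle u,v_{f,\xi,\eta}\rangle=(\Phi_u(M_f)\xi,\eta),\qquad u\in\ev.$$
\end{lemma}

\begin{proof}
For $T\in\cl B(H)$, define $F_{T,\xi,\eta}\in\ev^*=\ahg^{**}$ by
$$F_{T,\xi,\eta}(u)=(\Phi_u(T)\xi,\eta);$$
thus $\|F_{T,\xi,\eta}\|\leq\|T\|\|\xi\|\|\eta\|$. By (\ref{eq_rank}), this functional lies in the closed subspace
$\ahg$ when $T$ has rank one, and hence whenever $T$ is compact.

For $h\in C_c(G)$, let $R_h\in\vn(G)'$ be the operator $\zeta\mapsto\zeta\ast h$. The operator $M_fR_h$ is compact,
since its integral kernel $(x,y)\mapsto f(x)h(y^{-1}x)$ belongs to $C_c(G\times G)$. As
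$\Phi_u(M_f)R_h=\Phi_u(M_fR_h)$, we have
$$F_{M_f,R_h\xi,\eta}=F_{M_fR_h,\xi,\eta}\in\ahg.$$
The vector $\xi$ is a norm limit of vectors $R_h\xi$, so $F_{M_f,\xi,\eta}\in\ahg$.
Evaluation at $u=\lambda_s\otimes\lambda_t$ shows that this element is the function $v_{f,\xi,\eta}$.
\end{proof}

The next lemma takes the place of Daws' theorem \cite[Theorem 9.2]{daws}, according to which
$(s,t)\mapsto\psi(st)$ is a completely bounded multiplier of $\ahg$ for every $\psi\in A(G)$.

\begin{lemma}\label{l_Lambda}
The formula
$$\Lambda(a,\psi)(s,t)=a(s)\psi(st),\qquad s,t\in G,$$
defines a contractive bilinear map $\Lambda:A(G)\times A(G)\to\ahg$.
\end{lemma}

\begin{proof}
We need to show that $\Lambda(a,\omega_{\xi,\eta})$ lies in $\ahg$ and has norm at most $\|a\|_A\|\xi\|\|\eta\|$.
Since norm convergence implies pointwise convergence, we may assume by density that $a\in A_c(G)$ and $\eta\in C_c(G)$.
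Choose $f\in C_c(G)$ with $0\leq f\leq1$ and $f=1$ on $(\supp a)^{-1}\supp\eta$. Then
$M_f\lambda_s^*\eta=\lambda_s^*\eta$ for all $s\in\supp a$, and therefore
$$\Lambda(a,\omega_{\xi,\eta})=(a\otimes1)v_{f,\xi,\eta}.$$
Now apply Lemma \ref{l_coef} and (\ref{eq_mult}).
\end{proof}

\section{Transference of spectral synthesis}\label{s_ss}

We first show that a compactly supported element of $\ahg$ can be recovered, by means of $\Lambda$, from
functions of one variable.

\begin{lemma}\label{l_aver}
Let $w\in\ahg$ be compactly supported, and set $\psi_r(x)=w(r,r^{-1}x)$ for $r,x\in G$.
Then $\psi_r\in A_c(G)$ for every $r$, and $w$ belongs to the closed linear span of
$\{\Lambda(a,\psi_r): a\in A_c(G),\ r\in G\}$.
\end{lemma}

\begin{proof}
We have $\psi_r=w_r(e,\cdot)$, so (\ref{eq_slice}) shows that $r\mapsto\psi_r$ is a continuous map into $A(G)$.
This map, as well as each $\psi_r$, is compactly supported because $w$ is.
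For $a\in A_c(G)$, write $a^r(s)=a(r^{-1}s)$. We claim that
\begin{equation}\label{eq_aver}
\int_G a(r^{-1})\,w_r\,dr=\int_G\Lambda(a^r,\psi_r)\,dr.
\end{equation}
Both sides are Bochner integrals of continuous compactly supported $\ahg$-valued functions. Their values at $(s,t)$ are
$$\int_G a(r^{-1})\,w(sr,r^{-1}t)\,dr\quad\mbox{ and }\quad\int_G a(r^{-1}s)\,w(r,r^{-1}st)\,dr,$$
and replacing $r$ by $sr$ turns the second integral into the first. This proves (\ref{eq_aver}).

The right hand side of (\ref{eq_aver}) lies in the closed span in question. Take $a\geq0$ with
$\int_G a(r^{-1})dr=1$, and let its support shrink to $\{e\}$. Since $r\mapsto w_r$ is continuous, the left hand side
converges to $w_e=w$.
\end{proof}

\begin{theorem}\label{th_trans}
Let $G$ be a locally compact group and $E\subseteq G$ be closed.

(i) \ \ If $E^{\sharp}$ satisfies spectral synthesis in $\ahg$, then $E$ satisfies spectral synthesis in $A(G)$.

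(ii) \ $E^{\sharp}$ satisfies local spectral synthesis in $\ahg$ if and only if $E$ satisfies local spectral synthesis in $A(G)$.

(iii) If $G$ is weakly amenable, in particular if $G$ is a Moore group, then the converse of (i) holds.
\end{theorem}

\begin{proof}
Let $a\in A_c(G)$. The function $\Lambda(a,\psi)$ vanishes outside the set
$\{(s,t): s\in\supp a,\ st\in\supp\psi\}$. This set is compact if $\supp\psi$ is compact, and misses $E^{\sharp}$
if $\supp\psi$ misses $E$. By Lemma \ref{l_Lambda},
\begin{equation}\label{eq_up}
\psi\in J(E)\ \Longrightarrow\ \Lambda(a,\psi)\in J(E^{\sharp}).
\end{equation}
Similarly, if the support of $w\in\ahg$ is compact and misses $E^{\sharp}$, then the support of $w(e,\cdot)$ is
compact and misses $E$. By (\ref{eq_slice}),
\begin{equation}\label{eq_down}
w\in J(E^{\sharp})\ \Longrightarrow\ w(e,\cdot)\in J(E).
\end{equation}

(i) Fix $a\in A_c(G)$ with $a(e)=1$. If $\psi\in I(E)$ then $\Lambda(a,\psi)\in I(E^{\sharp})=J(E^{\sharp})$.
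By (\ref{eq_down}), $\psi=\Lambda(a,\psi)(e,\cdot)\in J(E)$.

(ii) If $\psi\in I^c(E)$ then $\Lambda(a,\psi)\in I^c(E^{\sharp})$, so the proof of (i) shows that local synthesis
passes from $E^{\sharp}$ to $E$. Conversely, suppose that $I^c(E)\subseteq J(E)$ and let $w\in I^c(E^{\sharp})$.
The functions $\psi_r$ of Lemma \ref{l_aver} vanish on $E$, and hence belong to $J(E)$.
By that lemma and (\ref{eq_up}), $w\in J(E^{\sharp})$.

(iii) Let $(\phi_{\alpha})_{\alpha}\subseteq A_c(G)$ be an approximate identity of $A(G)$ that is bounded in
$\|\cdot\|_{\cbm}$. Then $(\phi_{\alpha}\otimes\phi_{\alpha})w\to w$ for every elementary tensor $w$ and so,
by (\ref{eq_mult}), for every $w\in\ahg$. Thus $I^c(E^{\sharp})$ is dense in $I(E^{\sharp})$.
If $E$ satisfies spectral synthesis then $I^c(E^{\sharp})\subseteq J(E^{\sharp})$ by (ii), and it follows that
$I(E^{\sharp})\subseteq J(E^{\sharp})$.
\end{proof}

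\noindent{\bf Remark.}
Weak amenability served only to make $I^c(E^{\sharp})$ dense in $I(E^{\sharp})$.
We do not know whether the converse of (i) holds for all groups.

\section{Bimodule maps supported by the antidiagonal}\label{s_bim}

Let $\tilde{\Delta}=\{(s,s^{-1}): s\in G\}$. For $\mu$ in the space $M(G)$ of complex Radon measures on $G$,
the weak integral
$$\Theta(\mu)(T)=\int_G\lambda_sT\lambda_s^*\,d\mu(s),\qquad T\in\cl B(H),$$
defines a $\vn(G)'$-bimodule map. It is weak* continuous, being the adjoint of the map
$\tau\mapsto\int_G\lambda_s^*\tau\lambda_s\,d\mu(s)$ on the trace class.

The equivalence of (ii) and (iii) below is known from \cite{neufang} and \cite[Theorem 3.2]{nrs}. For completeness we
derive it from Wendel's theorem \cite{wendel}: a bounded operator on $L^1(G)$ that commutes with right translations has
the form $g\mapsto\nu\ast g$ for some $\nu\in M(G)$.

\begin{theorem}\label{th_anti}
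Let $G$ be a locally compact group. For $u\in\ev$, the following are equivalent:

(i) \ \ $\supp u\subseteq\tilde{\Delta}$;

(ii) \ $\Phi_u(\cl D)\subseteq\cl D$;

(iii) $\Phi_u=\Theta(\mu)$ for some $\mu\in M(G)$.

\noindent If these conditions hold, then
\begin{equation}\label{eq_mu}
\langle u,w\rangle=\int_G w(s,s^{-1})\,d\mu(s),\qquad w\in\ahg.
\end{equation}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii)
Let $f\in C_c(G)$, and let $\xi,\eta\in H$ vanish outside disjoint compact sets $K$ and $L$, respectively. The function
$$v_{f,\xi,\eta}(s,t)=\int_G f(s^{-1}x)\,\xi((st)^{-1}x)\,\overline{\eta(x)}\,dx$$
vanishes outside the compact set
$$\{(s,t): s\in L(\supp f)^{-1},\ st\in LK^{-1}\},$$
which misses $\tilde{\Delta}$ because $e\notin LK^{-1}$. By Lemma \ref{l_coef},
$$(\Phi_u(M_f)\xi,\eta)=\langle u,v_{f,\xi,\eta}\rangle=0.$$
By inner regularity, $(\Phi_u(M_f)\xi,\eta)=0$ whenever $\xi$ and $\eta$ vanish outside disjoint Borel sets.
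Hence $\Phi_u(M_f)$ commutes with multiplication by every Borel characteristic function, and so belongs to
$\cl D'=\cl D$. Since $C_c(G)$ is weak* dense in $L^{\infty}(G)$, (ii) follows.

(ii)$\Rightarrow$(iii)
We have $\rho_r\in\vn(G)'$ and $\rho_rM_f\rho_r^*=M_{f(\cdot\,r)}$. Thus the restriction of $\Phi_u$ to
$\cl D\cong L^{\infty}(G)$ is weak* continuous and commutes with right translations. By Wendel's theorem, its preadjoint is
$g\mapsto\nu\ast g$ for some $\nu\in M(G)$; in other words, it sends $f$ to $\int_G f(s\,\cdot)\,d\nu(s)$.
Let $\mu$ be the image of $\nu$ under inversion. As $\lambda_sM_f\lambda_s^*=M_{f(s^{-1}\cdot)}$, the maps $\Phi_u$ and
$\Theta(\mu)$ agree on $\cl D$. Being bimodule maps, they agree on the span of the operators $M_f\rho_r$.
This span is a unital *-algebra whose commutant consists of the right invariant elements of $\cl D$, that is, of the
scalars. It is therefore weak* dense in $\cl B(H)$, and $\Phi_u=\Theta(\mu)$.

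(iii)$\Rightarrow$(i)
By (\ref{eq_rank}),
$$\langle u,\omega_{\zeta,\eta}\otimes\omega_{\xi,\theta}\rangle
=(\Theta(\mu)(\zeta\otimes\theta^*)\xi,\eta)
=\int_G\omega_{\zeta,\eta}(s)\,\omega_{\xi,\theta}(s^{-1})\,d\mu(s).$$
Linearity and continuity give (\ref{eq_mu}). In particular, $u$ annihilates $J(\tilde{\Delta})$.
\end{proof}

\begin{corollary}\label{c_helson}
For every locally compact group $G$, the antidiagonal satisfies spectral synthesis in $\ahg$.
It is also a Helson set: each function in $C_0(G)$ has the form $s\mapsto w(s,s^{-1})$ for some $w\in\ahg$.
\end{corollary}

\begin{proof}
Define $Q:\ahg\to C_0(G)$ by $Q(w)(s)=w(s,s^{-1})$. By Theorem \ref{th_anti},
$$J(\tilde{\Delta})^{\perp}\subseteq Q^*(M(G))\subseteq I(\tilde{\Delta})^{\perp}\subseteq J(\tilde{\Delta})^{\perp}.$$
Hence $I(\tilde{\Delta})=J(\tilde{\Delta})$, and $Q^*$ has closed range. The range of $Q$ is then closed, and it is dense by the
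Stone--Weierstrass theorem.
\end{proof}

\end{document}
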